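\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hypergraphs without tight cycles from one random colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tight cycle in an $r$-uniform hypergraph is a cyclic sequence of more than $r$ distinct vertices in which any $r$ consecutive vertices form an edge. B.~Janzer proved that for every fixed $r\geq 3$ there are $r$-uniform hypergraphs with $n$ vertices, $\Omega(n^{r-1}\log n/\log\log n)$ edges and no tight cycle. In this note we give a simpler proof, which needs only one random colouring and linearity of expectation. It treats all $r$ at once and gives an explicit constant.
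\end{abstract}

\section{Introduction}

The largest acyclic graphs on $n$ vertices are the trees, which have $n-1$ edges. For hypergraphs the corresponding extremal problem depends on which notion of cycle is used. This note is about tight cycles, for which even the order of magnitude of the answer is unknown.

For $m>r\geq 2$, the $r$-uniform \emph{tight cycle} of length $m$ consists of distinct vertices $v_1,\dots,v_m$, arranged cyclically, and the $m$ edges formed by $r$ consecutive vertices. Write $f_r(n)$ for the largest number of edges in an $n$-vertex $r$-uniform hypergraph containing no tight cycle. The $r$-sets through a fixed vertex show that $f_r(n)\geq\binom{n-1}{r-1}$, and S\'os and, independently, Verstra\"ete asked whether equality holds (see \cite{Verstraete}). For $r\geq 3$, Huang and Ma \cite{HuangMa} improved this lower bound by a constant factor. Sudakov and Tomon \cite{SudakovTomon} proved that $f_r(n)\leq n^{r-1+o(1)}$, and B.~Janzer \cite{Janzer} then showed that $f_r(n)=\Omega(n^{r-1}\log n/\log\log n)$. We give a simpler proof of Janzer's theorem, in the following slightly more precise form. (Logarithms are natural.)

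\begin{theorem}\label{thm_main}
Let $r\geq 3$ be fixed. Then, as $n\to\infty$,
\[
f_r(n)\geq\left(\frac{r-2}{r-1}-o(1)\right)\binom{n}{r-1}\frac{\log n}{\log\log n}.
\]
In particular, $f_r(n)=\Omega(n^{r-1}\log n/\log\log n)$, and so $f_r(n)/n^{r-1}$ tends to infinity.
\end{theorem}

The best upper bound that we know of is $f_r(n)=O(n^{r-1}(\log n)^5)$, due to Letzter \cite{Letzter}.\medskip

We owe to \cite{Janzer} the idea of taking edge-disjoint graphs without short cycles and joining each of them to its own small set of new vertices. It is also remarked there that this idea applies to hypergraphs. The proof in \cite{Janzer} starts from a dense graph of large girth, whose existence is quoted. It then covers almost all of $K_{n,n}$ by random copies of this graph, removes the overlaps, adds the new vertices to settle the case $r=3$, and reaches larger $r$ by a second construction and induction. Our observation is that the auxiliary graph, the covering and the induction can all be dispensed with. A uniformly random colouring of the $(r-1)$-sets already has so few short monochromatic tight cycles that they can be destroyed in all colours at once, by the deletion method of Erd\H{o}s \cite{Erdos}. The proof below uses no outside results.

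\section{Proof of our result}

The whole construction is contained in the next lemma.

\begin{lemma}\label{lemma_colouring}
For all positive integers $N,k,t$ and $r\geq 3$ we have
\[
f_r(N+kt)\geq k\left(\binom{N}{r-1}-B\right),\qquad\text{where}\quad B=t\sum_{m=r}^{(r-1)k}(N/t)^m.
\]
\end{lemma}

\begin{proof}
Take disjoint sets $V$ and $Z$ with $|V|=N$ and $|Z|=kt$. Colour the vertices of $Z$ with $t$ colours, using each colour $k$ times. Give each $(r-1)$-subset of $V$ one of the same $t$ colours, uniformly at random and independently. Call an $(r-1)$-uniform tight cycle in $V$ \emph{bad} if it is monochromatic and has length at most $(r-1)k$. There are at most $N^m$ such tight cycles of length $m$, and each is monochromatic with probability $t^{1-m}$, so the expected number of bad cycles is at most $B$. Fix a colouring with at most $B$ bad cycles, and discard one $(r-1)$-set from each of them.

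Let $H$ be the hypergraph on $V\cup Z$ whose edges are the sets $e\cup\{z\}$, where $e$ is a surviving $(r-1)$-subset of $V$ and $z\in Z$ has the same colour as $e$. We give the edge this colour too. Then $H$ has at least $k\big(\binom{N}{r-1}-B\big)$ edges.

Suppose that $H$ contains a tight cycle $C$, and let $\ell$ be the number of its vertices in $Z$. Two consecutive edges of $C$ share $r-1$ vertices, so they have the same $e$ or the same $z$, and hence the same colour. Thus $C$ is monochromatic, which forces $\ell\leq k$. Each edge of $C$ has exactly one vertex in $Z$ and each vertex of $C$ lies in $r$ edges, so $C$ has length $r\ell$. In particular, $\ell\geq 2$.

Now omit the vertices of $Z$ from $C$. This leaves a cyclic sequence of $(r-1)\ell$ vertices of $V$, where $r\leq(r-1)\ell\leq(r-1)k$. Any $r-1$ consecutive vertices of this sequence form the part $e$ of an edge of $C$, namely the edge that begins at the first of them. So we have found a bad cycle from which nothing was discarded, a contradiction.
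\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For large $n$, apply Lemma \ref{lemma_colouring} with
\[
t=\left\lceil\frac{n}{\log n}\right\rceil,\qquad
k=\left\lfloor\frac{r-2}{r-1}\cdot\frac{\log n}{\log\log n}\right\rfloor,\qquad
N=n-kt=(1-o(1))n.
\]
Since $N/t\leq\log n$, summing a geometric series gives
\[
B\leq 2t(\log n)^{(r-1)k}\leq 2tn^{r-2}=o(n^{r-1}).
\]
Hence $f_r(n)\geq(1-o(1))\,k\binom{n}{r-1}$, as required.
\end{proof}

\end{document}
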